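\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sK{{\mathcal K}}
\newcommand\sL{{\mathcal L}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bq{{\mathbf q}}
\newcommand\fa{{\mathfrak a}}
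\newcommand\fm{{\mathfrak m}}
\newcommand\fA{{\mathfrak A}}

\begin{document}

\title{The Hilbert scheme of Buchsbaum space curves of arbitrary diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \noindent\textbf{Abstract.} Call a space curve lacunary if its Rao module is never non-zero in two consecutive degrees. These curves form the interior of the Buchsbaum locus in the Hilbert scheme $\HH(d,g)$. At every lacunary curve $C$ we find the completed local ring of $\HH(d,g)$, up to a smooth factor; it is defined by explicit quadrics and cubics. We determine the cohomology of all generizations of $C$ and all irreducible components containing $(C)$. This extends a theorem of Kleppe from diameter one to arbitrary diameter. We classify numerically all components whose generic curve is Buchsbaum, and prove that they are generically smooth. Some hypothesis on $C$ is necessary: there are smooth Buchsbaum curves of diameter three on generically non-reduced components.

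\noindent\textbf{AMS Subject Classification.} 14C05, 14H50, 14M06, 13D10, 16G20.\par}

\section{Introduction}

We describe the Hilbert scheme $\HH(d,g)$ of space curves along the largest open subset that consists of Buchsbaum curves. A curve $C\subset\mathbb P^3$ is (arithmetically) Buchsbaum when all linear forms kill its Rao module $M=H^1_*(\sI_C)$. We call $C$ \emph{lacunary} if, for every $t$, one of $M_t$ and $M_{t+1}$ is zero. This is equivalent to asking that all curves near $C$ be Buchsbaum (Lemma~\ref{interior}). It bounds neither the diameter of $M$ nor the dimensions of the $M_t$.

Suppose $M$ lives in a single degree. Kleppe proved that the components of $\HH(d,g)$ containing $(C)$ are then generically smooth, and that they correspond bijectively to certain minimal 5-tuples derived from the graded Betti numbers of $C$ (\cite{K12}, Thm.~5.10). Our main result, Theorem~\ref{main}, gives such a correspondence, together with generic smoothness, for every lacunary curve. It rests on an explicit set of local equations for $\HH(d,g)$ (Theorem~\ref{local}), from which we read off the cohomology of all generizations (Theorem~\ref{gener}). We also obtain a numerical classification of \emph{all} components whose generic curve is Buchsbaum, and we show that each of them is generically smooth (Theorem~\ref{class}).

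If the non-zero degrees of $M$ are at least $4$ apart, the equations define varieties of complexes. Then $\HH(d,g)$ is reduced at $(C)$, and its components are normal and Cohen--Macaulay there (Corollary~\ref{complexes}). This strengthens Kleppe's theorem in diameter one as well. If two degrees differ by $2$ or $3$, cubic equations can occur, and the Betti numbers no longer determine the number of components (Example~\ref{examples}). Their role is taken over by representations of the Kronecker quiver with six arrows.

We do not determine the components through a Buchsbaum curve that is not lacunary. Proposition~\ref{universal} shows that, up to linkage, every component of every $\HH(d,g)$ passes through a Buchsbaum curve. In particular generic smoothness fails for the components through certain Buchsbaum curves of diameter three.

The case $M=0$ is due to Ellingsrud \cite{El}, and the case $\dim M=1$ was studied in \cite{MDP}. For Buchsbaum curves of diameter at most two, criteria for unobstructedness and some quadratic terms of the equations are in \cite{Mi, K06}; see also \cite{F} for cup products. Kleppe points out in \cite{K06} that complete equations would require Massey products in the sense of Laudal \cite{L}. We compute the three triple products that matter on Chang's $\Omega$-resolution \cite{C}, and we remove all other higher terms by a change of generators and coordinates.

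\subsection{Notations and terminology}
The field $k$ is algebraically closed, of any characteristic. Let $\dim V=4$, $R=\operatorname{Sym}V$ and $\mathbb P=\operatorname{Proj}R$, and let $\Omega$ be the cotangent bundle of $\mathbb P$. Put $W=\Lambda^2V=H^0(\Omega(2))$. We fix a generator $\mathrm{vol}$ of $\Lambda^4V$, so that $\wedge$ is a perfect pairing on $W$. It turns a map $\omega:A\to M\otimes W$ into a map $\omega^\flat:A\otimes W\to M$. A \emph{split} bundle is a direct sum of line bundles.

Curves are locally Cohen--Macaulay of pure dimension one. We write $\gamma_C(t)=h^0(\sI_C(t))$, $\rho_C(t)=h^1(\sI_C(t))$ and $S=\{t\mid\rho_C(t)\ne0\}$. The diameter is $\max S-\min S+1$. The word lacunary is applied to $\rho_C$ as well as to $C$, and it includes the case $S=\emptyset$. The locally closed set of curves with given $\gamma$ and $\rho$ is $\HH_{\gamma,\rho}$. The graded Betti numbers of $I(C)$ are $\beta_{i,t}$, where $\beta_{1,t}$ counts minimal generators. A \emph{generization} of $C$ is a general member of an irreducible subset of $\HH(d,g)$ containing $(C)$.

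\section{Background}

\subsection{$\Omega$-resolutions}
Let $M$ be a graded $R$-module of finite length. For $s\in k$, let $M^s$ be obtained from $M$ by multiplying the action of $V$ by $s$ (cf.\ \cite{BB}). Let $\sN_s$ be the kernel of its sheafified presentation
\[
\bigoplus_t M_t\otimes V\otimes\sO(-t-1)\longrightarrow\bigoplus_t M_t\otimes\sO(-t),\qquad m\otimes\ell\mapsto m\otimes\ell-s\,\ell m\otimes1 .
\]
This is a vector bundle with $H^1_*(\sN_s)=M^s$, and $\sN_0=\bigoplus M_t\otimes\Omega(-t)$. Every curve with Rao module $M$ has a resolution
\begin{equation}\label{Nres}
0\to\sP\to\sN_1\oplus\sL\to\sI_C\to0
\end{equation}
with $\sP$ and $\sL$ split (\cite{R}; \cite{MDP}, Ch.~II).

\begin{remark}\label{family}
The numbers $h^0(\sN_s(t))$ do not depend on $s$. So for fixed split $\sP$ and $\sL$, the pairs $(s,\ \varphi:\sP\to\sN_s\oplus\sL)$ form a vector bundle over $\mathbb A^1$. Those which resolve a twisted ideal sheaf of a curve form an open subset. If non-empty, it parametrizes an irreducible flat family of curves with constant cohomology and with Rao modules $M^s$, up to twist.
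\end{remark}

For a Buchsbaum curve, \eqref{Nres} is the $\Omega$-resolution of \cite{C}:
\begin{equation}\label{Ores}
0\to\bigoplus_t A_t\otimes\sO(-t)\xrightarrow{\ \varphi\ }\bigoplus_t G_t\otimes\sO(-t)\oplus\bigoplus_t M_t\otimes\Omega(-t)\to\sI_C\to0 .
\end{equation}
Here $A_t$ and $G_t$ are vector spaces. Three kinds of blocks of $\varphi$ will matter:
\[
q_t:A_t\to G_t,\qquad \mu_t:A_{t+1}\to G_t\otimes V,\qquad \omega_t:A_{t+2}\to M_t\otimes W .
\]
After cancelling summands we may assume that all $q_t$ vanish. We then call \eqref{Ores} \emph{minimal}. The Koszul resolution of $\Omega$ turns a minimal $\Omega$-resolution into a free resolution of $I(C)$. Its three terms are generated in degree $t$ by
\begin{equation}\label{terms}
N_t:=G_t\oplus(M_{t-2}\otimes W),\qquad A_t\oplus(M_{t-3}\otimes\Lambda^3V),\qquad M_{t-4},
\end{equation}
and its only constant entries are those of the $\omega_t$. In particular $\dim A_t-\dim G_t$ equals
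\begin{equation}\label{n}
n(t):=6\rho(t-2)-4\rho(t-3)+\rho(t-4)-\sum_{i=0}^4(-1)^i\binom4i\gamma(t-i).
\end{equation}

\begin{lemma}\label{interior}
{\rm (a)} A curve is lacunary if and only if it has a neighbourhood in $\HH(d,g)$ consisting of Buchsbaum curves.

{\rm (b) (Bolondi \cite{B})} If $\rho$ is lacunary, then $\HH_{\gamma,\rho}$ is irreducible or empty.
\end{lemma}

\begin{proof}
(a) Lacunary curves are Buchsbaum, and they form an open set by semi-continuity. Suppose $C$ is Buchsbaum and $\rho(t)\rho(t+1)\neq0$. Define $M$ by letting one variable act on $M(C)$ through a non-zero map from degree $t$ to degree $t+1$, all other multiplications being zero. Then $M^0=M(C)$, and Remark~\ref{family} gives a generization which is not Buchsbaum.

(b) By \eqref{n}, two curves of $\HH_{\gamma,\rho}$ have $\Omega$-resolutions with the same terms once we add trivial summands. Apply Remark~\ref{family}.
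\end{proof}

The following standard construction supplies our examples.

\begin{lemma}\label{realize}
Let $\psi:\sP\to\sF$ be a map of vector bundles, with $\sP$ split and $H^1_*(\sF)\ne0$. Let $m,l\gg0$ and $l'=l+\rk\sF-\rk\sP-1$. Then $\psi$ is a block of an injective map
\[
\sP\oplus\sO(-m)^{l'}\to\sF\oplus\sO(m)^l
\]
whose cokernel is $\sI_C(h)$ for a smooth connected curve $C$.
\end{lemma}

\begin{proof}
Choose a subbundle embedding $\sP\to\sO(m)^l$. The cokernel $\mathcal Q$ of $\sP\to\sF\oplus\sO(m)^l$ is a bundle of rank $l'+1$, and $\mathcal Q(m-1)$ is globally generated. By Kleiman's Bertini theorem \cite{Kl}, a general map $\sO(-m)^{l'}\to\mathcal Q$ has cokernel $\sI_C(h)$ with $C$ smooth of codimension two. The map lifts to $\sF\oplus\sO(m)^l$ because $H^1_*(\sP)=0$. Finally $H^1_*(\sI_C(h))=H^1_*(\sF)\neq0$ and $h\gg0$, so $C$ is non-empty and connected.
\end{proof}

\subsection{Kronecker modules}
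A \emph{Kronecker module} $K$ is a pair $(K',K'')$ of finite-dimensional vector spaces with a map $K'\otimes W\to K''$. If $(\dim K',\dim K'')=(y,x)\neq(0,0)$, its \emph{slope} is $x/y\in[0,\infty]$. It is \emph{stable} if all proper non-zero submodules have larger slope, and then its endomorphisms are scalars. The Euler form $\dim\Hom-\dim\Ext^1$ is
\[
\langle(y,x),(y_1,x_1)\rangle=yy_1+xx_1-6yx_1 .
\]
We use two facts on general modules of given dimensions; see \cite{CB} for positive characteristic.
\begin{itemize}
\item[(K1)] For general $X$ and $Y$, $\dim\Hom(X,Y)$ is the maximum of $\langle\dim X,\dim L\rangle$ over all submodules $L\subset Y$ (\cite{S}, Thm.~5.4).
\item[(K2)] If $x^2-6xy+y^2\le1$, a general module of dimension $(y,x)\ne(0,0)$ is stable (\cite{Kac}, Thm.~4 and \cite{S}, Thm.~6.1).
\end{itemize}

\subsection{Deformations}\label{deform}
Fix a lacunary curve $C$ with a minimal $\Omega$-resolution. We form a quiver with vertices $A_t$ and $G_t$, for $t$ in a large finite interval, and $M_t$, for $t\in S$. To a vertex $v$ we attach the vector space $U_v$ of the same name, which may be zero. We also attach the object $\sE_v=\sO(-t)[1]$, $\sO(-t)$ or $\Omega(-t)$, respectively, of the derived category. The arrows $u\to v$ are a basis of $\Ext^1(\sE_u,\sE_v)$.

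The Euler sequence shows that $H^1_*(\Omega)=k$ and $H^2_*(\Omega)=0$. It also shows that $\Ext^1(\Omega,\Omega(j))$ has dimension $4$ for $j=-1$ and vanishes otherwise. As $C$ is lacunary, no arrow joins two $M$-vertices. With Serre duality we find that the arrows are exactly
\[
\begin{array}{ll}
A_s\to G_t\ \ (s\ge t), & \text{a basis of } R_{s-t};\\
A_s\to M_t\ \ (s\ge t+2), & \text{a basis of } H^0(\Omega(s-t));\\
\ba:G_t\to M_t, & \text{a generator of } H^1(\Omega);\\
\bb:M_t\to A_{t+4}, & \text{a generator of } \Ext^2(\Omega,\sO(-4)).
\end{array}
\]
We write $\bq$ for the arrow $1\in R_0$, and $\ell$ and $w$ for arrows in $V$ and $W$. Likewise $\Ext^2(\sE_u,\sE_v)$ is non-zero only if $(u,v)$ is one of
\begin{equation}\label{ext2}
(G_t,A_{t+4+j}),\ \ (M_t,A_{t+6+j}),\ \ (M_t,G_{t+4}),\ \ (M_t,M_{t+3}),\ \ (A_t,M_t)
\end{equation}
with $j\ge0$. For $j=0$ the dimensions are $1,6,1,4,1$.

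To each arrow $\xi:u\to v$ we attach a matrix of variables $x_\xi:U_u\to U_v$. The map $\varphi$ is a point $x_0$ of the resulting affine space. Let $(P,\fm)$ be the completed local ring at $x_0$. The matrices $a_t:G_t\to M_t$ and $b_t:M_t\to A_{t+4}$ attached to $\ba$ and $\bb$ have entries in $\fm$. Every path of length three contains some $\bb$, so sums over paths converge in $P$. Paths are written from right to left.

The next result is Kuranishi's construction (cf.\ \cite{L, Ma}). We include a proof because we apply it at $x_0\neq0$ and in any characteristic.

\begin{proposition}\label{kur}
There are classes $c(\xi_n,\dots,\xi_1)\in\Ext^2(\sE_u,\sE_v)$, one for each path of length $n\ge2$ from $u$ to $v$, with the following properties. For $n=2$, $c$ is the Yoneda product. For $n=3$ it represents the Massey product up to sign, when that is defined. Put
\[
\kappa(u,v)=\sum_{\text{paths from $u$ to $v$}}x_{\xi_n}\cdots x_{\xi_1}\otimes c(\xi_n,\dots,\xi_1),
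\]
and let $\Lambda$ be the quotient of $P$ by the entries of all $\kappa(u,v)$.

{\rm (a)} $\Lambda$ is a formal power series ring over $\widehat\sO_{\HH(d,g),(C)}$.

{\rm (b)} Let $t\in S$, and let $\sI$ be the ideal sheaf of the induced family over $\Lambda$. Then $R\Gamma(\sI(t))$ is represented by a complex $(\bigoplus_vU_v\otimes H^\bullet(\sE_v(t))\otimes\Lambda,\ D)$, whose term of degree one is $M_t\otimes\Lambda$. For an arrow $\xi_1:A_t\to v$, the restriction of $D^0$ to $U_v\otimes\xi_1$ is
\[
\sum x_{\xi_n}\cdots x_{\xi_2}\otimes c(\xi_n,\dots,\xi_1),
\]
summed over the paths to $M_t$ that start with $\xi_1$. The map $D^1$ is $b_t$ followed by a split injection.
\end{proposition}

\begin{proof}
Let $B$ be a local Artin $k$-algebra with residue field $k$. A flat deformation of $\sI_C$ over $B$ has a locally free resolution of length one and trivial determinant. By Hilbert--Burch it embeds in $\sO_{\mathbb P\times B}$ with flat cokernel, uniquely up to a unit of $B$. So the local Hilbert functor is the deformation functor $\mathrm{Def}$ of the sheaf $\sI_C$.

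Choose bounded injective resolutions $\sJ_v$ of the $\sE_v$. On each complex $\Hom^\bullet(\sJ_u,\sJ_v)$ choose a contraction $(i,p,h)$ onto its cohomology:
\[
pi=1,\qquad 1-ip=dh+hd,\qquad hi=ph=h^2=0 .
\]
These induce a contraction of $\fA=\Hom^\bullet(\sJ,\sJ)$, where $\sJ=\bigoplus U_v\otimes\sJ_v$. Our affine space is $H^1(\fA)$. The element $y_0=ix_0$ has square zero. The complex $(\sJ,d_\sJ+y_0)$ is a cone of $\varphi$, hence an injective resolution of $\sI_C$.

Let $\mathrm{MC}(B)$ be the set of lifts $y\in\fA^1\otimes B$ of $y_0$ with $dy+y^2=0$. Taking the cohomology sheaf of $(\sJ\otimes B,d_\sJ+y)$ defines a morphism $\mathrm{MC}\to\mathrm{Def}$, which is smooth. Indeed, suppose the sheaf is lifted along a small extension $B'\to B$. Lift the split injection in degree $-1$ arbitrarily, and then lift the resolution one term at a time. This is possible because
\[
\Ext^1_{\mathbb P\times B'}(\sF,\sJ')=\Ext^1_{\mathbb P}(\sF\otimes k,\sJ')=0
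\]
for $\sF$ flat over $B'$ and $\sJ'$ injective on $\mathbb P$.

Give weight $1$ to the maps from $A$-vertices to other vertices, weight $-1$ to the maps in the opposite direction, weight $0$ to the remaining maps, and weight $2$ to $\fm_B$. This defines a finite multiplicative filtration of $\fA\otimes B$. It is preserved by $h$, and every lift of $y_0$ has positive weight. Hence for each lift $x$ of $x_0$ the equation
\begin{equation}\label{fix}
\tilde x=ix-h(\tilde x^2)
\end{equation}
has a unique solution lifting $y_0$, found by iteration. Put $\kappa(x)=p(\tilde x^2)$. The iteration expands $\kappa$ as a sum over paths, and this defines $c$. Omitting $i$, we have $c(\xi_2,\xi_1)=p(\xi_2\xi_1)$ and
\begin{equation}\label{c3}
c(\xi_3,\xi_2,\xi_1)=-p\bigl(h(\xi_3\xi_2)\xi_1+\xi_3h(\xi_2\xi_1)\bigr).
\end{equation}

The element $F=d\tilde x+\tilde x^2$ satisfies $F=i\kappa(x)+h(F\tilde x-\tilde xF)$. So $\kappa(x)=0$ implies $F=0$, by induction on the weight. Conversely, if $y\in\mathrm{MC}(B)$ and $hy=0$, then $y=ipy-h(y^2)$ and $p(y^2)=0$. Thus $\Lambda$ pro-represents the subfunctor $\{hy=0\}$ of $\mathrm{MC}$.

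This subfunctor is still smooth over $\mathrm{Def}$. To see it, let $J=\ker(B'\to B)$ and let $y\in\mathrm{MC}(B')$ satisfy $hy\equiv0$ modulo $J$. Conjugation by $1+\eta$, with $\eta\in h(\fA^1)\otimes J$, replaces $hy$ by $hy-\eta-h[y_0,\eta]$. The operator $h[y_0,-]$ raises the weight, so a suitable $\eta$ makes this zero. This proves (a).

For (b), note that $\Hom^\bullet(\sJ_{A_t},\sJ)\otimes B$ with differential $d+\tilde x$ computes $R\Gamma(\sI_B(t))$ up to shift. The homological perturbation lemma transfers this differential to
\[
D=p\,\tilde x\sum_{n\ge0}(-h\tilde x)^ni
\]
on the cohomology of $d$. The construction commutes with base change, so it passes to $\Lambda$ by the theorem on formal functions. By \eqref{fix}, $\tilde x=\sum(-h\tilde x)^nix$. Hence $\kappa=Dx$ holds as an identity of formal sums over paths, which gives the formula for $D^0$.

Every path leaving $M_t$ starts with $\bb$, so $D^1=\theta b_t$ for a matrix $\theta$. Modulo $\fm$, the component of $\theta$ in $A_{t+4}\otimes H^3(\sO(-4))$ is $1\otimes\bb\ba$. The class $\bb\ba$ is a non-zero multiple of the class of the Koszul complex. So $\theta$ is split injective.
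\end{proof}

\section{On the local equations of the Hilbert scheme}

We keep the notation of Section~\ref{deform}.

\begin{definition}\label{defZ}
Let $Z$ be the affine scheme of all systems of linear maps
\begin{gather*}
q_t:A_t\to G_t,\qquad a_t:G_t\to M_t,\qquad b_t:M_t\to A_{t+4},\\
\mu_t:A_{t+1}\to G_t\otimes V,\qquad\omega_t:A_{t+2}\to M_t\otimes W
\end{gather*}
which satisfy, for every $t$,
\begin{align}
b_ta_t&=0,\tag{E1}\\
(b_t\otimes1)\,\omega_t\,b_{t-2}&=0,\tag{E2}\\
q_tb_{t-4}&=0,\tag{E3}\\
(a_t\otimes1)\,\mu_t\,b_{t-3}&=0,\tag{E4}\\
a_tq_t+\omega_t^\flat\,(b_{t-2}\otimes1)\,\omega_{t-2}&=0.\tag{E5}
\end{align}
Let $z_C\in Z$ be the point where $q=a=b=0$ and where $\mu$ and $\omega$ are given by $\varphi$.
\end{definition}

With $N_t$ as in \eqref{terms}, put
\[
\delta_t=(q_t,\ \omega_{t-2}):A_t\to N_t,\qquad
\alpha_t=\bigl(a_t,\ \omega_t^\flat(b_{t-2}\otimes1)\bigr):N_t\to M_t .
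\]
Then (E1) and (E2) say that $b_t\alpha_t=0$, and (E5) says that $\alpha_t\delta_t=0$.

\begin{theorem}\label{local}
Let $C$ be a lacunary curve. There is a ring $\Lambda$ which is a formal power series ring both over $\widehat\sO_{\HH(d,g),(C)}$ and over $\widehat\sO_{Z,z_C}$. At every point of $\operatorname{Spec}\Lambda$, the corresponding curve $C'$ satisfies
\begin{equation}\label{cohom}
\gamma_{C'}(t)=\gamma_C(t)-\rk\alpha_t,\qquad\rho_{C'}(t)=\rho_C(t)-\rk\alpha_t-\rk b_t .
\end{equation}
\end{theorem}

The cubic terms come from three Massey products.

\begin{lemma}\label{massey}
After rescaling $\bb$ we have $c(w',\bb,w)=(w'\wedge w)\,c(\ba,\bq)$. Moreover the linear maps
\[
W\to\Ext^3(\Omega,\sO(-6)),\ \ w\mapsto c(\bb,w,\bb),\qquad
V\to\Ext^2(\Omega,\Omega(-3)),\ \ \ell\mapsto c(\ba,\ell,\bb)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Along each of the three paths, $\Ext^1$ and $\Ext^2$ vanish between vertices two steps apart. So the Massey products are defined and have no indeterminacy. We may compute them with any complexes, chain maps and null-homotopies that represent the data.

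Let $\sK_j=\Lambda^jV\otimes\sO(-j)$ be the Koszul complex. As a source we represent $\Omega$ by $[\sK_4\to\sK_3\to\sK_2]$, and as a target by $[\sK_1\to\sK_0]$. Up to scalars, $\bb$ is the projection onto $\sK_4$ and $\ba=c(\ba,\bq)$ is the inclusion of $\sK_0$. For $\theta\in\Lambda^rV^*$, the contraction $\iota_\theta:\sK_j\to\sK_{j-r}(-r)$ commutes with the differential up to sign.

Write $w'=\iota_\theta\mathrm{vol}$ with $r=2$. The restriction of $\iota_\theta$ to $\sK_3\oplus\sK_2$ is a null-homotopy of $w'\bb$, and $\bb w$ is zero as a chain map. Hence
\[
c(w',\bb,w)=\pm\theta(w)\,\ba=\pm(w'\wedge w)\,\ba .
\]

Write $\ell=\iota_\theta\mathrm{vol}$ with $r=3$. The restrictions of $\iota_\theta$ to $\sK_3$ and to $\sK_4$ are null-homotopies of $\ell\bb$ and of $\ba\ell$. So $c(\ba,\ell,\bb)$ is represented, up to signs, by $\iota_\theta$. Its composite with $\Omega(-3)\to\sK_1(-3)=V\otimes\sO(-4)$ is $\pm\ell\otimes\bb$, which is non-zero for $\ell\ne0$.

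Finally $c(\bb,w',\bb)\,w=\bb\,c(w',\bb,w)$, because by \eqref{c3} the representing cocycles differ by $d\bigl(h(\bb w')h(\bb w)\bigr)$. The right side is $\pm(w'\wedge w)\,\bb\ba$, so $c(\bb,w',\bb)\neq0$ for $w'\ne0$. Both linear maps are therefore injective, and they are bijective by \eqref{ext2}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{local})]
We show that the ring $\Lambda$ of Proposition~\ref{kur} is defined by (E1)--(E5) in suitable coordinates of $P$. Call the paths $\bb\ba$, $\bb w\bb$, $\bq\bb$ and $\ba\ell\bb$ \emph{forbidden}. Let $\fa_1\subset P$ be the ideal of (E1) and (E2), and let $\fa$ be the ideal of (E1)--(E4). Ideals of $P$ are closed, so we may argue term by term. The key observation is:

\medskip\noindent
$(*)$ \emph{If a path contains neither $\bb\ba$ nor any $\bb w\bb$, then the indices $s$ of its successive factors $b_s$ do not increase.}
\medskip

\noindent Indeed, two successive factors $b_s$ and $b_{s'}$ must be joined by a single arrow $A_{s+4}\to M_{s'}$, so $s'\le s+2$. The value $s+2$ gives $\bb w\bb$. The value $s+1$ is impossible because $C$ is lacunary.

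\emph{Step 1: the first two types in \eqref{ext2}.} A path from $G_t$ to an $A$-vertex starts with $\bb\ba$. A path from $M_t$ to $A_{t+6+j}$ starts with $b_t$ and ends with $b_{t+2+j}$, so by $(*)$ it contains $\bb\ba$ or some $\bb w\bb$. Hence these $\kappa$ have entries in $\fa_1$. If such a path is longer than the forbidden subpath, it has a further $\bb$ outside it, and its contribution lies in $\fm\fa_1$. Since $\bb\ba\neq0$, Lemma~\ref{massey} shows that the entries of all $\kappa(G_t,A_{t+4})$ and $\kappa(M_t,A_{t+6})$ span $\fa_1/\fm\fa_1$. By Nakayama's lemma, the $\kappa$ of the first two types generate exactly $\fa_1$.

\emph{Step 2: the third and fourth types.} We work modulo $\fa_1$, so we only consider paths as in $(*)$. Let $b_s$ be the last $b$-factor of such a path starting at $M_t$. Then $s\le t$.

If the path ends at $G_{t+4}$, its last arrow is $A_{s+4}\to G_{t+4}$. This forces $s=t$, so the path ends with $\bq\bb$. If it ends at $M_{t+3}$, it ends with $A_{s+4}\to G_{t+3}\to M_{t+3}$, since there is no arrow $A_{s+4}\to M_{t+3}$. So $s\ge t-1$. As $t-1\notin S$, we get $s=t$, and the path ends with some $\ba\ell\bb$.

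In both cases a longer path has a further $\bb$. We have $c(\bq,\bb)\ne0$, and Lemma~\ref{massey} and Nakayama's lemma apply as before. Thus the $\kappa$ of the first four types generate exactly $\fa$.

\emph{Step 3: the last type.} Consider a path from $A_t$ to $M_t$ with no forbidden subpath. If it contains no $\bb$, it is $\ba\bq$. Otherwise let $b_s$ and $b_{s'}$ be its first and last $b$-factors. The vertex $M_s$ is reached from $A_t$ by a single arrow, so $s'\le s\le t-2$.

After $b_{s'}$ there are two possibilities. An arrow $A_{s'+4}\to M_t$ forces $s'\ge t-2$. A path $A_{s'+4}\to G_t\to M_t$ forces $s'\ge t-4$, and the values $t-4$ and $t-3$ give the forbidden paths $\bq\bb$ and $\ba\ell\bb$. Hence $s=s'=t-2$ in all cases.

So our path is $\tau\bb w$, where $\tau$ runs from $A_{t+2}$ to $M_t$. Either $\tau$ is a single arrow $w'$, or it ends with $\ba$ or with some $w'\bb$. In the last two cases its matrix factors through $\alpha_t$. Taking $c(\ba,\bq)$ as basis vector and using Lemma~\ref{massey}, we get
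\begin{equation}\label{last}
\kappa(A_t,M_t)\equiv a_tq_t+\hat\omega_t^\flat(b_{t-2}\otimes1)\,\omega_{t-2}\pmod\fa,\qquad\hat\omega_t^\flat=\omega_t^\flat+\alpha_t\psi_t,
\end{equation}
for some matrix $\psi_t:A_{t+2}\otimes W\to N_t$ over $P$.

\emph{Step 4: a change of coordinates.} Replace each $\omega_t$ by $\hat\omega_t$, and keep all other coordinates. The entries of $\alpha_t$ lie in the ideal generated by the coordinates $a$ and $b$. So the substitution is unipotent on $\fm/\fm^2$, and it is a change of coordinates.

The matrix $b_t\hat\omega_t^\flat-b_t\omega_t^\flat=b_t\alpha_t\psi_t$ has entries in $\fa$. Therefore the substitution changes (E2) only by elements of $\fm\fa$, and $\fa$ is still the ideal of (E1)--(E4) in the new coordinates. For the same reason we may replace $\omega_{t-2}$ by $\hat\omega_{t-2}$ in \eqref{last}, which then becomes (E5). The remaining variables $x_\xi$ do not occur in (E1)--(E5). So $\Lambda$ is a power series ring over $\widehat\sO_{Z,z_C}$.

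\emph{Step 5: cohomology.} For $t\notin S$, \eqref{cohom} follows from semi-continuity and the constancy of $\chi(\sI(t))$ and $h^3(\sI(t))$. Let $t\in S$ and use Proposition~\ref{kur}(b). No forbidden path starts at an $A$-vertex. Hence the terms discarded in Step~3 still vanish in $\Lambda$ after their first factor is removed. So $D^0$ equals $\alpha_t$, in the new coordinates, on the summand $N_t$, and it is zero on the other summands. Moreover $\rk D^1=\rk b_t$ at every point, and $D^{-1}$ is split injective because $\varphi$ is injective. This gives \eqref{cohom}.
\end{proof}

\begin{example}
Let $S=\{c\}$ and $\dim M=r$. Suppose $\beta_{1,c}=\beta_{2,c+4}=1$ and $\beta_{2,c}=\beta_{1,c+4}=0$. The only equation is $b_ca_c=0$, which defines a quadric cone of dimension $2r-1$. It has two components for $r=1$ and one for $r\ge2$. This agrees with the components and codimensions found in \cite{K12}, Ex.~6.2.
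\end{example}

\section{Generizations of lacunary curves}

We now decide which strata $\HH_{\gamma,\rho}$ have $(C)$ in their closure. The point $z_C$ defines two Kronecker modules for each $t$:
\[
X_t=(M_t,\ \coker\delta_{t+2}),\qquad Y_t=(A_{t+4},\ M_{t+2}).
\]
The structure map of $X_t$ is induced by $M_t\otimes W\subset N_{t+2}$, and that of $Y_t$ is $\omega_{t+2}^\flat$. By \eqref{terms}, $X_t''$ is the space of minimal generators of $I(C)$ in degree $t+2$.

\begin{definition}\label{cancel}
Two Kronecker modules $K$ and $L$ are \emph{opposite} if they have filtrations by submodules $K=K^0\supset\dots\supset K^n=0$ and $0=L^0\subset\dots\subset L^n=L$ with $K^{i-1}/K^i\cong L^i/L^{i-1}$ for all $i$.

A \emph{cancellation} of $C$ consists of a quotient $K_t$ of $X_t$ and an opposite submodule $L_t$ of $Y_t$, for each $t$, such that the composites
\begin{gather}
L_{t-2}''\subset M_t\longrightarrow K_t',\label{comp1}\\
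L_{t-3}'\subset A_{t+1}\xrightarrow{\ \mu_t\ }G_t\otimes V\longrightarrow K_{t-2}''\otimes V\label{comp2}
\end{gather}
vanish. Its \emph{type} $(e,f)$ is given by $e(t)=\dim K''_{t-2}$ and $f(t)=\dim K_t'$.
\end{definition}

\begin{theorem}\label{gener}
Let $C$ be a lacunary curve. Then $(C)$ lies in the closure of $\HH_{\gamma,\rho}$ if and only if $C$ has a cancellation of a type $(e,f)$ with $\gamma=\gamma_C-e$ and $\rho=\rho_C-e-f$.
\end{theorem}

Put $O=k[[\epsilon]]$. We need a comparison of lattices in the style of Langton \cite{La}.

\begin{lemma}\label{opp}
Two Kronecker modules $K$ and $L$ are opposite if and only if they lift to Kronecker modules $\tilde K$ and $\tilde L$, free over $O$, that admit a homomorphism $\theta:\tilde K\to\tilde L$ which becomes bijective after inverting $\epsilon$. One may take $\theta\equiv0$ modulo $\epsilon$.
\end{lemma}

\begin{proof}
Given $\theta$, regard $\tilde K\subset\tilde L$ as lattices in $\tilde L[1/\epsilon]$. Let $K^i$ be the image of $\tilde K\cap\epsilon^i\tilde L$ in $K$, and let $L^i$ be the image of $\epsilon^{1-i}\tilde K\cap\tilde L$ in $L$. Both $K^i/K^{i+1}$ and $L^{i+1}/L^i$ are isomorphic to
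\[
(\tilde K\cap\epsilon^i\tilde L)\big/\bigl((\epsilon\tilde K\cap\epsilon^i\tilde L)+(\tilde K\cap\epsilon^{i+1}\tilde L)\bigr).
\]

Conversely, split the two filtrations as vector spaces, and identify both $K$ and $L$ with the sum of their common pieces $T_1,\dots,T_n$. Let $\sigma_{ji}$ and $\tau_{ji}$ be the blocks from $T_i$ to $T_j$ of the structure maps of $K$ and $L$. Then $\sigma_{ji}=0$ for $j<i$, $\tau_{ji}=0$ for $j>i$, and $\sigma_{ii}=\tau_{ii}$. Define
\[
(\tilde\sigma_{ji},\tilde\tau_{ji})=
\begin{cases}(\sigma_{ji},\ \epsilon^{j-i}\sigma_{ji})&\text{for } j\ge i,\\ (\epsilon^{i-j}\tau_{ji},\ \tau_{ji})&\text{for } j<i,\end{cases}
\]
and let $\theta$ be multiplication by $\epsilon^i$ on $T_i$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{gener})]
Let $Z_{e,f}\subset Z$ be the locally closed set where $\rk\alpha_t=e(t)$ and $\rk b_t=f(t)$ for all $t$. By Theorem~\ref{local} and faithful flatness, $(C)$ lies in the closure of $\HH_{\gamma_C-e,\,\rho_C-e-f}$ if and only if $z_C$ lies in the closure of $Z_{e,f}$. The latter means that some $O$-point of $Z$ has closed point $z_C$ and generic point in $Z_{e,f}$.

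Suppose we have such an $O$-point. By the definition of $\alpha_{t+2}$, the pair
\[
(b_t,\alpha_{t+2}):(M_t,N_{t+2})\otimes O\longrightarrow(A_{t+4},M_{t+2})\otimes O
\]
is a homomorphism of Kronecker modules, the target having structure map $\omega_{t+2}^\flat$. Let $\tilde K_t$ be its image, and let $\tilde L_t$ be the saturation of the image. Their reductions $K_t$ and $L_t$ are opposite by Lemma~\ref{opp}, and they have dimension $(f(t),e(t+2))$. Clearly $L_t\subset Y_t$, and $K_t$ is a quotient of $X_t$ by (E5).

The map $b_t$ kills the image of $\alpha_t$, hence also its saturation. This gives the vanishing of \eqref{comp1}. In the same way (E4) gives the vanishing of \eqref{comp2}. So we have a cancellation of type $(e,f)$.

Conversely, take a cancellation. Choose $\theta_t:\tilde K_t\to\tilde L_t$ as in Lemma~\ref{opp}, with $\theta_t\equiv0$ modulo $\epsilon$. Identify the underlying $O$-modules with $K_t\otimes O$ and $L_t\otimes O$. Define
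\[
\pi_{t+2}:N_{t+2}\otimes O\to\tilde K_t''
\]
as follows. On $G_{t+2}$ it is the given constant map. On $M_t\otimes W$ it is the projection to $K_t'\otimes W$, followed by the structure map of $\tilde K_t$. Then $\pi_{t+2}$ lifts a surjection, so every element in the kernel of its reduction lifts to $\ker\pi_{t+2}$.

We now construct an $O$-point of $Z$. Keep $\mu$ constant. Let $b_t$ be the projection $M_t\to K_t'$ followed by $\theta_t'$, and put $a_{t+2}=\theta_t''\pi_{t+2}|_{G_{t+2}}$. It remains to lift $\delta_{t+2}=(q_{t+2},\omega_t)$. On $L'_{t-2}\subset A_{t+2}$, put $q_{t+2}=0$ and let $\omega_t^\flat$ be the structure map of $\tilde L_{t-2}$. The values of $\delta_{t+2}$ on this subspace lie in $L''_{t-2}\otimes W\otimes O$, hence in $\ker\pi_{t+2}$ by \eqref{comp1}. On a complement of $L'_{t-2}$, choose any lift with values in $\ker\pi_{t+2}$.

Since $\theta_t$ is a homomorphism, these choices give $\alpha_{t+2}=\theta_t''\pi_{t+2}$. So (E5) holds. The images of $\alpha_t$ and $b_t$ lie in $L_{t-2}''\otimes O$ and $L_t'\otimes O$. Hence \eqref{comp1} gives (E1) and (E2), the choice of $q$ gives (E3), and \eqref{comp2} gives (E4). The closed point is $z_C$, and the generic point lies in $Z_{e,f}$.
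\end{proof}

\begin{remark}
If $S=\{c\}$, the types are the pairs of non-negative integers with $e(c)\le\beta_{1,c}$, $f(c)\le\beta_{2,c+4}$ and $e(c)+f(c)\le\dim M$. These two numbers count the uses of the operations {\rm (P2)} and {\rm (P1)} of \cite{K12}.
\end{remark}

For the next section we note that
\begin{equation}\label{hom}
\Hom(X_t,Y_t)=\Hom_k(G_{t+2},M_{t+2})\oplus\ker\lambda_t ,
\end{equation}
where $\lambda_t:\Hom_k(M_t,A_{t+4})\to\Hom_k(A_{t+2},M_{t+2})$ sends $b$ to $\omega_{t+2}^\flat(b\otimes1)\omega_t$.

\begin{corollary}\label{open}
A lacunary curve $C$ has a neighbourhood in $\HH(d,g)$ with constant $\gamma$ and $\rho$ if and only if $\Hom(X_t,Y_t)=0$ for all $t$. In this case $\HH(d,g)$ is smooth at $(C)$.
\end{corollary}

\begin{proof}
Given a non-zero homomorphism $X_t\to Y_t$, let $K_t=L_t$ be its image, and let all other $K_s$ and $L_s$ be zero. This is a cancellation of non-zero type, so the cohomology is not constant near $(C)$.

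Suppose all groups \eqref{hom} vanish. Then there are no variables $a_t$, and the linear parts of the equations (E5) at $z_C$ are the injective maps $\lambda_t$. So $Z$ has the same tangent space at $z_C$ as the affine space $\{b=0\}\subset Z$. Hence the two coincide near $z_C$, and we conclude by Theorem~\ref{local}.
\end{proof}

\section{The irreducible components}

The following notion replaces Kleppe's minimal 5-tuples. It involves only $\rho$ and the integers $n(t)$ of \eqref{n}.

\begin{definition}\label{minimal}
A pair $(\gamma,\rho)$ is \emph{minimal} if $\rho$ is lacunary and the following hold for every $t$ with $\rho(t)>0$.
\begin{itemize}
\item[{\rm (i)}] $n(t)\ge0$.
\item[{\rm (ii)}] If $n(t+4)>0$, then $n(t+2)>0$ and there are positive integers $x,y$ with
\[
x^2-6xy+y^2\le1\qquad\text{and}\qquad\frac{\rho(t)}{n(t+2)}\le\frac xy\le\frac{\rho(t+2)}{n(t+4)} .
\]
\end{itemize}
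\end{definition}

For $S=\{c\}$ the conditions read $\beta_{1,c}\le\beta_{2,c}$ and $\beta_{2,c+4}\le\beta_{1,c+4}$.

\begin{theorem}\label{class}
The irreducible components of $\HH(d,g)$ whose generic curve is Buchsbaum are exactly the closures of the non-empty strata $\HH_{\gamma,\rho}$ with $(\gamma,\rho)$ minimal. The scheme $\HH(d,g)$ is generically smooth along each of them.
\end{theorem}

Condition (ii) is explained by the next lemma.

\begin{lemma}\label{inj}
Let $r,n,r',n'$ be the dimensions of $M_t$, $A_{t+2}$, $M_{t+2}$, $A_{t+4}$, and suppose $rn'\ne0$. Then $\lambda_t$ is injective for general $(\omega_t,\omega_{t+2})$ if and only if $n>0$ and $r/n\le x/y\le r'/n'$ for some positive integers $x,y$ with $x^2-6xy+y^2\le1$.
\end{lemma}

\begin{proof}
If $nr'=0$, both conditions fail. Otherwise put $\bar n=\min\{n,6r\}$. We have $\ker\lambda_t=\Hom(X,Y)$, where $X=(M_t,\coker\omega_t)$ and $Y=Y_t$ are general of dimensions $(r,6r-\bar n)$ and $(n',r')$. Also $\langle\dim X,(y,x)\rangle=ry-\bar nx$. By (K1), $\lambda_t$ is injective if and only if
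\begin{equation}\label{slope}
\text{every non-zero submodule of $Y$ has slope at least }\max\{r/n,\ 1/6\}.
\end{equation}

Suppose \eqref{slope} holds. Among the non-zero submodules of least slope, take one of least total dimension, say of dimension $(y,x)$. It is stable, so $x^2-6xy+y^2=1-\dim\Ext^1\le1$. Its slope lies between $r/n$ and $r'/n'$.

For the converse, \eqref{slope} shows that injectivity depends on $(r,n)$ only through $r/n$, and that it persists when $r/n$ decreases. Transposing all matrices replaces $(r,n,r',n')$ by $(n',r',n,r)$. So injectivity depends on $(r',n')$ only through $r'/n'$, and it persists when $r'/n'$ increases. We may therefore assume $(r,n)=(r',n')=(x,y)$. The quadratic inequality implies $x/y\ge1/6$, and \eqref{slope} follows from (K2).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{class})]
By Lemma~\ref{interior}, a component with Buchsbaum generic curve is the closure of a stratum $\HH_{\gamma,\rho}$ with $\rho$ lacunary. So let $\HH_{\gamma,\rho}$ be any non-empty stratum with $\rho$ lacunary.

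Take a curve in it and replace $\varphi$ in \eqref{Ores} by a general map. Every $q_t$ then has maximal rank. After cancelling summands we get a minimal $\Omega$-resolution with
\begin{equation}\label{balanced}
\dim A_t=\max\{n(t),0\},\qquad\dim G_t=\max\{-n(t),0\}.
\end{equation}
So the curves satisfying \eqref{balanced} are dense in $\HH_{\gamma,\rho}$.

Suppose the closure of $\HH_{\gamma,\rho}$ is a component. Then one of these curves has a neighbourhood in $\HH(d,g)$ inside $\HH_{\gamma,\rho}$. Its groups \eqref{hom} vanish by Corollary~\ref{open}. The vanishing of the first summand gives (i). That of the second gives (ii) by Lemma~\ref{inj}, since injectivity is an open condition.

Conversely, let $(\gamma,\rho)$ be minimal. A general map $\varphi$ with the terms \eqref{balanced} defines a curve $C$ in $\HH_{\gamma,\rho}$ whose blocks $\omega_t$ are general. By (i), (ii) and Lemma~\ref{inj}, its groups \eqref{hom} vanish. By Corollary~\ref{open}, $\HH(d,g)$ is smooth at $(C)$ and $\HH_{\gamma,\rho}$ contains a neighbourhood of $(C)$. As $\HH_{\gamma,\rho}$ is irreducible, its closure is a generically smooth component.
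\end{proof}

\begin{theorem}\label{main}
Let $C$ be a lacunary curve of any diameter. Then
\[
(e,f)\longmapsto\overline{\HH}_{\gamma_C-e,\ \rho_C-e-f}
\]
is a one-to-one correspondence
\[
\left\{\begin{array}{c}\text{types $(e,f)$ of cancellations of $C$}\\ \text{with $(\gamma_C-e,\ \rho_C-e-f)$ minimal}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{irreducible components}\\ \text{of $\HH(d,g)$ containing $(C)$}\end{array}\right\}.
\]
All these components are generically smooth.
\end{theorem}

\begin{proof}
The generic curve of a component containing $(C)$ is lacunary. By Theorem~\ref{class}, the component is generically smooth and equals $\overline\HH_{\gamma,\rho}$ for a minimal pair. This pair is the cohomology of the generic curve, so it is unique. By Theorem~\ref{gener}, it comes from a cancellation. Conversely, for a type in the left-hand set, Theorem~\ref{gener} shows that the stratum is non-empty and has $(C)$ in its closure. That closure is a component by Theorem~\ref{class}.
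\end{proof}

When the degrees of $M$ are further apart we can say more. Recall that the scheme of complexes on vector spaces of dimensions $d_i$, defined by the vanishing of consecutive products, is reduced. Its components correspond to the \emph{maximal rank sequences}: the sequences $(r_i)$ of non-negative integers that are maximal subject to $r_{i-1}+r_i\le d_i$. Each component is normal and Cohen--Macaulay \cite{DS, MS}.

\begin{corollary}\label{complexes}
Suppose any two elements of $S$ differ by at least $4$. Up to smooth factors, the completion of $\HH(d,g)$ at $(C)$ is the completion at the origin of the product of the four schemes of complexes
\[
\cdots\to A_t\xrightarrow{q_t}G_t\xrightarrow{a_t}M_t\xrightarrow{b_t}A_{t+4}\xrightarrow{q_{t+4}}G_{t+4}\to\cdots,\qquad t\bmod4 .
\]
For $t\in S$, the five displayed spaces have dimensions $\beta_{2,t}$, $\beta_{1,t}$, $\rho(t)$, $\beta_{2,t+4}$, $\beta_{1,t+4}$. Moreover:
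\begin{itemize}
\item[{\rm (a)}] $\HH(d,g)$ is reduced at $(C)$. Its components through $(C)$ correspond to the quadruples of maximal rank sequences, and each is normal and Cohen--Macaulay at $(C)$.
\item[{\rm (b)}] $\HH(d,g)$ is singular at $(C)$ if and only if one of $\beta_{2,t}\beta_{1,t}$, $\beta_{1,t}\beta_{2,t+4}$ and $\beta_{2,t+4}\beta_{1,t+4}$ is non-zero for some $t\in S$.
\end{itemize}
\end{corollary}

\begin{proof}
The equations (E2) and (E4) are empty, and (E5) becomes $a_tq_t=0$. So the first claim follows from Theorem~\ref{local}. The dimensions are read off from \eqref{terms}. Reducedness and (b) follow at once.

The components of $Z$ contain $z_C$ and are normal, hence analytically irreducible. So they correspond to the minimal primes of $\Lambda$. No two maps $q_t$ are adjacent, so a maximal rank sequence is determined by the ranks of the $a_t$ and $b_t$. By \eqref{cohom}, different minimal primes therefore give different cohomology, and they belong to different components of $\HH(d,g)$. Thus each component has a single formal branch at $(C)$, and this branch is normal and Cohen--Macaulay.
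\end{proof}

In diameter one, the minimal 5-tuples of \cite{K12} are, after reordering, the dimensions of the homology of a complex with maximal rank sequence. Part (b) is then the criterion of \cite{K06}. The bound $4$ in the corollary cannot be lowered:

\begin{example}\label{examples}
We apply Lemma~\ref{realize} with fixed large $m$ and $l$. The summands $\sO(\pm m)$ contribute no variables to $Z$. By \eqref{terms}, the smooth connected curves within each of {\rm (a)} and {\rm (b)} have the same Rao module and the same graded Betti numbers. By \eqref{cohom}, the branches listed below lie on different components of $\HH(d,g)$.

{\rm (a)} Let $\psi:\sO(-2)\oplus\sO(-4)\to\Omega\oplus\Omega(-2)$ be diagonal, with non-zero entries $w,w'\in W$. Then $Z$ is the cubic hypersurface $b\cdot(\omega'\wedge\omega)=0$ in $k\times W\times W$, and $z_C=(0,w,w')$. If $w'\wedge w\neq0$, then $\HH(d,g)$ is smooth at $(C)$. If $w'\wedge w=0$, then $(C)$ lies on two components.

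{\rm (b)} Let $\psi=(\ell,0,0):\sO(-4)\to\sO(-3)\oplus\Omega\oplus\Omega(-3)$ with $\ell\in V$. Then $Z\subset k\times V\times k$ is given by the four cubics $a\mu b=0$, and $z_C=(0,\ell,0)$. So $(C)$ lies on two components if $\ell\ne0$, and on three if $\ell=0$.
\end{example}

\section{The Hilbert scheme at other Buchsbaum curves}

We finish by showing that Theorem~\ref{main} does not extend to all Buchsbaum curves. The idea of degenerating a module structure to the trivial one is that of Ballico and Bolondi \cite{BB}. Here we also keep track of the singularity.

Call two pointed schemes \emph{smoothly equivalent} if they are joined by a chain of smooth pointed morphisms. Suppose $D$ is linked to $E$ by a complete intersection of type $(s,u)$, and $H^1(\sI_D(t))=0$ for $t=s,u,s-4,u-4$. Then the Hilbert schemes at $(D)$ and $(E)$ are smoothly equivalent. Indeed linkage identifies the two flag schemes of curves inside complete intersections, and both projections to the Hilbert schemes are smooth \cite{K89}.

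\begin{proposition}\label{universal}
Let $D$ be a generic curve of any irreducible component of $\HH(d,g)$, with $M(D)\ne0$. Then $D$ is evenly linked to a curve $D'$ with the following properties. The Hilbert schemes at $(D)$ and $(D')$ are smoothly equivalent, $(D')$ lies on a unique component, and this component contains a smooth connected Buchsbaum curve with the same cohomology as $D'$.
\end{proposition}

\begin{proof}
Take a resolution \eqref{Nres} of $\sI_D$, and fix $m,l\gg0$. We construct curves $D=D_0,D_1,\dots,D_l$ with resolutions
\[
0\to\sP\oplus\sO(-m)^j\to\sN_1\oplus\sL\oplus\sO(m)^j\to\sI_{D_j}(2mj)\to0 .
\]
Given $D_j$, put $s=(2j+1)m$. The sheaf $\sI_{D_j}(s)$ is globally generated, so $D_j$ lies on a surface of degree $s$. Link twice on this surface, by complete intersections of types $(s,u)$ and $(s,u+2m)$ with $u\gg0$. The mapping cone construction gives the required resolution for the resulting curve $D_{j+1}$. The Rao modules of $D_j$ and $D_{j+1}$ are $M(D)(-2mj)$ and $M(D)(-2mj-2m)$. So both links satisfy the vanishing condition above.

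Put $D'=D_l$. The reduced Hilbert scheme is smooth at $(D)$, hence at $(D')$. So $(D')$ lies on a unique component. This component contains the irreducible family of Remark~\ref{family} attached to the resolution of $D'$. By Lemma~\ref{realize}, applied to $\sF=\sN_0\oplus\sL$, the family has a smooth connected member whose Rao module is a twist of $M(D)^0$.
\end{proof}

\begin{example}
In characteristic zero, let $D$ be a generic curve of Mumford's generically non-reduced component of $\HH(14,24)$ \cite{Mu}. It has class $4H+2E$ on a smooth cubic surface, where $E$ is a line. So it is linked to two disjoint conics, and the non-zero values of $\rho_D$ are $1,2,1$, in consecutive degrees. Being singular at all nearby points is preserved by smooth equivalence. Proposition~\ref{universal} therefore gives a smooth connected Buchsbaum curve of diameter three on a generically non-reduced component.
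\end{example}

\end{document}
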